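\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Approximate Polymorphisms:\\ Optimal Bounds and Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chase, Filmus, Minzer, Mossel and Saurabh proved that a Boolean function which commutes with a fixed function $g\colon\{0,1\}^m\to\{0,1\}$ with probability $1-\delta$ is $\eps$-close to an exact skew polymorphism of $g$. Their best general bound on $1/\delta$ is doubly exponential. They asked for the true dependence, and whether the theorem extends to larger alphabets. We prove the following.
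\begin{enumerate}
\item For every Boolean $g$ that depends on at least two coordinates, the optimal bound is $\eps=\Theta(\delta^{1/\ell_g})$, where $\ell_g\le m$ is an explicit integer. It is $\Theta(\delta)$ for every balanced $g$, and $\Theta(\sqrt\delta)$ for AND testing. We also determine the optimal exponent for multi-polymorphisms.
\item For every function $g$ over every finite alphabet, a $\delta$-approximate multi-polymorphism is $O(\delta^{c})$-close to an exact one, where $c>0$ depends only on $g$.
\end{enumerate}
When $g$ is symmetric, the second result also holds for skew polymorphisms. We give an asymmetric $g$ for which no polynomial bound holds for skew polymorphisms.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a finite alphabet and let $g\colon\Sigma^m\to\Sigma$. We regard $\Sigma$ and $g$ as fixed, and $n$ as large. Given a matrix $Z\in\Sigma^{n\times m}$, write $x^1,\dots,x^m\in\Sigma^n$ for its columns, and $y\in\Sigma^n$ for the vector with entries $y_i=g(\row_i(Z))$. Functions $f_0,\dots,f_m\colon\Sigma^n\to\Sigma$ form a \emph{multi-polymorphism} of $g$ if
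\begin{equation}\label{eq:poly}
 f_0(y)=g\bigl(f_1(x^1),\dots,f_m(x^m)\bigr)
\end{equation}
for every $Z$. If $f_1=\dots=f_m$ then $(f_0,f_1)$ is a \emph{skew polymorphism}, and if all $m+1$ functions equal $f$ then $f$ is a \emph{polymorphism}. We add the adjective \emph{$\delta$-approximate} when \eqref{eq:poly} fails with probability at most $\delta$ over a uniformly random $Z$. The distance from $f_j$ to another function is measured on the argument that $f_j$ receives in \eqref{eq:poly}.

Two special cases are well known. For $g=\mathsf{XOR}$, equation \eqref{eq:poly} is the linearity test~\cite{BLR}. For $g=\mathsf{AND}$, it expresses consistency of judgment aggregation, and its approximate version was studied by Nehama~\cite{Nehama} and by Filmus, Lifshitz, Minzer and Mossel~\cite{FLMM}.

Chase, Filmus, Minzer, Mossel and Saurabh~\cite{CFMMS} treated all $g$ over $\Sigma=\{0,1\}$. They showed that for every $\eps>0$ there is $\delta>0$, independent of $n$, such that each $\delta$-approximate polymorphism is $\eps$-close to a skew polymorphism, and each $\delta$-approximate multi-polymorphism is $\eps$-close to an exact one. This paper is about their Open Questions 2 and 3:
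\begin{quote}
\emph{How does $\eps$ really depend on $\delta$, and what happens when $|\Sigma|>2$?}
\end{quote}

\subsection{Main results}

\subsubsection{Optimal bounds for Boolean functions}

Irrelevant coordinates of $g$ can be deleted, and functions of at most one coordinate are elementary. We therefore assume that $g\colon\{0,1\}^m\to\{0,1\}$ depends on all of its $m\ge2$ coordinates.

A set $B\subseteq[m]$ is a \emph{sensitive block} at $a\in\{0,1\}^m$ if flipping the coordinates in $B$ changes the value of $g$. It is \emph{minimal} if no proper subset is a sensitive block at $a$. If $g$ is balanced, put $\ell_g=1$. Otherwise put
\[
 \ell_g=\max_{b\in\{0,1\}}\ \min\{|B| : B\text{ is a sensitive block at }(b,\dots,b)\}.
\]

\begin{theorem}\label{thm:single}
Let $g\colon\{0,1\}^m\to\{0,1\}$ depend on all of its $m\ge2$ coordinates, and let $p=\E[g]$. For every $\delta$-approximate polymorphism $f$ of $g$ there is a skew polymorphism $(F_0,F_1)$ such that $f$ is $O(\delta^{1/\ell_g})$-close to $F_1$ under the uniform measure, and to $F_0$ under the $p$-biased measure. If $g$ is balanced then $F_0=F_1$.

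For every such $g$, the bound is optimal up to a constant factor depending on $g$.
\end{theorem}

For multi-polymorphisms the exponent can be different. Let $k_g$ be the largest size of a minimal sensitive block, over all inputs $a$.

\begin{theorem}\label{thm:multi}
Let $g$ be as in Theorem~\ref{thm:single}. Every $\delta$-approximate multi-polymorphism of $g$ is $O(\delta^{1/k_g})$-close to an exact multi-polymorphism. For every such $g$, the bound is optimal up to a constant factor depending on $g$.
\end{theorem}

For example, $(\ell_g,k_g)$ equals $(1,1)$ for XOR, $(1,2)$ for the majority of three bits, and $(m,m)$ for the AND of $m$ bits. In particular, if $f(x\land x')=f(x)\land f(x')$ with probability $1-\delta$, then $f$ is $O(\sqrt\delta)$-close to a constant or to an AND.

\subsubsection{Arbitrary alphabets}

Over larger alphabets we obtain a polynomial bound, without classifying the exact solutions.

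\begin{theorem}\label{thm:alphabet}
For every finite $\Sigma$ and every $g\colon\Sigma^m\to\Sigma$ there is a constant $C$ such that every $\delta$-approximate multi-polymorphism $f_0,\dots,f_m$ of $g$ is $C\delta^{1/C}$-close to an exact multi-polymorphism $F_0,\dots,F_m$.

If $g$ is symmetric and $f_1=\dots=f_m$, then we can take $F_1=\dots=F_m$.
\end{theorem}

We prove this for all full-support product distributions on the rows, and with an arbitrary function $h$ in place of $g$ on the right of \eqref{eq:poly}; see Theorem~\ref{thm:general}. The symmetry assumption in the last sentence cannot simply be dropped.

\begin{theorem}\label{thm:triangle}
There are a finite alphabet $\Sigma$, a function $g\colon\Sigma^3\to\Sigma$ and $c>0$ with the following property. For all sufficiently small $\eps>0$, some $\eps^{c\log(1/\eps)}$-approximate polymorphism of $g$ is $\eps$-far from $F_1$ for every skew polymorphism $(F_0,F_1)$.
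\end{theorem}

\subsubsection{Comparison to previous work}

Theorems~\ref{thm:single} and~\ref{thm:multi} are sharp forms of Theorems 3.1 and 4.1 of~\cite{CFMMS}, and the first of them answers Open Question~2 there. The proof in~\cite{CFMMS} gives a tower-type bound on $1/\delta$, and an appendix sketches a doubly exponential one. Linear bounds were known for XOR~\cite{BLR} and for polymorphisms of the majority of three bits~\cite[Appendix~D]{CFMMS}. For the AND of two bits, the bound recorded in~\cite[Appendix~C]{CFMMS} is $1/\delta=2^{(1/\eps)^{O(1)}}$. Nehama's bound~\cite{Nehama} is polynomial, but depends on $n$. Filmus et al.~\cite{FLMM} obtained quasi-polynomial bounds for some related eigenvalue problems, and suggested that polynomial bounds might hold.

The closest later work is by Alekseev and Filmus~\cite{AF}. They extended the qualitative theorem to all Boolean predicates and all full-support distributions. Their dependence is of tower type in general, and linear for parity predicates. Over larger alphabets they handled \emph{flexible} predicates, in which each coordinate can be changed arbitrarily in some satisfying assignment. They conjectured that flexibility is unnecessary. Filmus~\cite{Filmus} restates the conjecture and treats the permutation predicate by a separate argument.

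The graph of a function over a non-trivial alphabet is never flexible, since the output is determined by the inputs. Theorem~\ref{thm:general} proves the conjecture, with polynomial bounds, for graphs of functions whose inputs are drawn independently. It also answers Open Question~3 of~\cite{CFMMS} for multi-polymorphisms. We do not treat general predicates or correlated inputs.

\subsection{Techniques: Theorem~\ref{thm:alphabet}}

The proofs in~\cite{CFMMS,AF} combine a regularity lemma with the It Ain't Over Till It's Over theorem. We use neither. We do keep the basic move of~\cite{CFMMS}, which is to alter $Z$ without altering $y$.

After some preparation, each $f_j$ takes each of its values with probability at least $\eta$, where $\delta$ is a large power of $\eta$. An entropy argument, as in the proof of Chang's inequality in~\cite{IMR}, isolates $O(\log(1/\eta))$ exceptional rows. If we replace any other row by a row with the same $g$-value, the output of each $f_j$ is almost always acted on by a fixed permutation. Permutations attached to different rows commute, so we can divide them out.

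The resulting functions are almost invariant under a change to a single row. The main step is to show that they are almost invariant under changes to all of these rows at once, with no loss depending on $n$. We add the rows one at a time. Each new row at most doubles our bound on the deviation from invariance, and small-set expansion then restores the original bound. This is in the spirit of the bootstrapping argument of Kindler and Safra~\cite{KS} and the inductive analysis of linearity testing in~\cite{DDGKS}.

Finally, there are only $\eta^{-O(1)}$ assignments to the exceptional rows. A cleaning step, of the kind used in removal lemmas, deals with them.

\subsection{Techniques: Theorems~\ref{thm:single} and~\ref{thm:multi}}

Let $\gamma$ be the probability of the less likely value of the right-hand side of \eqref{eq:poly}. If $\gamma=O(\delta)$ then we round some of the functions to constants, and this is where sensitive blocks appear. If $\gamma$ is bounded below, then small-set expansion upgrades Theorem~\ref{thm:alphabet} to a linear bound.

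The range $\delta\ll\gamma\ll1$ can only occur when $g$ is an AND up to negations. We show this using a strong data processing inequality in the sense of Ahlswede and G\'acs~\cite{AG}, applied row by row as in Gilmer's work on union-closed families~\cite{Gilmer}. For AND we give a short direct argument that controls the \emph{relative} error.

\paragraph{Paper organization}
Section~\ref{sec:prel} collects the tools that we use. Section~\ref{sec:alphabet} proves Theorem~\ref{thm:alphabet}. Section~\ref{sec:boolean} proves the upper bounds in Theorems~\ref{thm:single} and~\ref{thm:multi}. Section~\ref{sec:lower} proves their optimality, as well as Theorem~\ref{thm:triangle}. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prel}

For a vector $x$, we write $x^{i\to\sigma}$ for the result of setting its $i$th entry to $\sigma$. Similarly, $Z^{i\to r}$ is the result of setting the $i$th row of $Z$ to $r$. Logarithms are natural. We use standard properties of the Kullback--Leibler divergence $\KL$: the chain rule, convexity, data processing and Pinsker's inequality. Constants, including those hidden in $O(\cdot)$, never depend on $n$ or on the functions $f_j$.

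\subsection{Polymorphisms}

Let $\mu=\mu_1\times\dots\times\mu_m$ be a full-support product distribution on $\Sigma^m$. The rows of $Z$ are drawn independently from $\mu$, so \emph{the columns $x^1,\dots,x^m$ are independent}. Put $x^0=y$.

\begin{definition}
Let $\Delta_0,\dots,\Delta_m$ be finite sets, let $h\colon\Delta_1\times\dots\times\Delta_m\to\Delta_0$, and let $f_j\colon\Sigma^n\to\Delta_j$ for $0\le j\le m$. Write $\vec f(Z)=(f_1(x^1),\dots,f_m(x^m))$. The matrix $Z$ is a \emph{violation} if $f_0(y)\ne h(\vec f(Z))$. The \emph{error} of $f_0,\dots,f_m$ is the probability of a violation, and a tuple with error zero is an \emph{exact solution}.

We write $\dist(f_j,F_j)=\Pr[f_j(x^j)\ne F_j(x^j)]$. Two tuples are \emph{$\eps$-close} if $\dist(f_j,F_j)\le\eps$ for all $0\le j\le m$.
\end{definition}

It is enough to correct $f_1,\dots,f_m$. Indeed, if $h(\vec F(Z))$ is determined by $y$, then $F_1,\dots,F_m$ extend to an exact solution. If $f_0,\dots,f_m$ has error at most $\delta$, then any such extension satisfies
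\begin{equation}\label{eq:f0}
 \dist(f_0,F_0)\le\delta+\sum_{j=1}^m\dist(f_j,F_j).
\end{equation}

A Boolean function $g$ is \emph{AND-like} if it takes one of its two values at exactly one input, its \emph{exceptional input}. We need the following part of the classification of Boolean multi-polymorphisms.

\begin{theorem}[{\cite{DH}; \cite[Theorem 2.5]{CFMMS}}]\label{thm:exact}
Let $g\colon\{0,1\}^m\to\{0,1\}$ depend on all of its $m\ge2$ coordinates, and let $F_0,\dots,F_m$ be a multi-polymorphism of $g$ with $F_0$ non-constant. For some non-empty $S\subseteq[n]$, one of the following holds:
\begin{enumerate}[(i)]
\item Each $F_j$ is $\bigoplus_{i\in S}x_i$ or its negation.
\item The function $g$ is AND-like, and each $F_j$ is $\bigwedge_{i\in S}x_i$ or $\bigvee_{i\in S}x_i$.
\end{enumerate}
\end{theorem}

\subsection{Small-set expansion}

A pair of finitely supported random variables is \emph{connected} if its support, viewed as a bipartite graph on the supports of the two variables, is connected. The following lemma is standard.

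\begin{lemma}\label{lem:sse}
For every finite family of connected distributions there are $\rho<1$ and $\beta>0$ such that the following holds. Let $(u_1,v_1),\dots,(u_t,v_t)$ be independent pairs, each with a distribution from the family.
\begin{enumerate}[(a)]
\item Every real function $\phi$ satisfies $\Var(\E[\phi(u)\mid v])\le\rho^2\Var(\phi(u))$.
\item Let the event $A$ be determined by $u$, and let the event $B$ be determined by $v$ together with randomness independent of all the pairs. Then $\Pr[A\cap B]\le\Pr[A]^{1/2+\beta}\Pr[B]^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A connected pair has maximal correlation below $1$. Let $\rho<1$ be an upper bound on these correlations. Conditional expectation on $v$ respects the Efron--Stein decomposition, and contracts the component indexed by $S$ by a factor of $\rho^{|S|}$~\cite[Propositions 2.11 and 2.12]{Mossel}. This gives (a), and also $\|\E[\phi(u)\mid v]\|_2\le\|T_\rho\phi\|_2$, where $T_\rho$ is the noise operator.

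Let $\lambda$ be the smallest probability of a value of $u_i$, over the whole family. The general hypercontractivity theorem~\cite[Chapter 10]{ODonnell} states that $\|T_\rho\phi\|_2\le\|\phi\|_{q/(q-1)}$ whenever $q>2$ and $\rho\le\lambda^{1/2-1/q}/\sqrt{q-1}$. This condition holds when $q$ is close enough to $2$. Taking $\phi=1_A$ and applying Cauchy--Schwarz gives (b), with $\beta=1/2-1/q$.
\end{proof}

\section{Arbitrary alphabets}\label{sec:alphabet}

This section proves the following theorem. Theorem~\ref{thm:alphabet} is the case in which $h=g$ and $\mu$ is uniform.

\begin{theorem}\label{thm:general}
Fix $g\colon\Sigma^m\to\Sigma$, $h\colon\Delta_1\times\dots\times\Delta_m\to\Delta_0$, and a full-support product distribution $\mu$ on $\Sigma^m$. There is a constant $C$ such that every tuple $f_0,\dots,f_m$ with error at most $\delta$ is $C\delta^{1/C}$-close to an exact solution $F_0,\dots,F_m$.

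If $g$ and $h$ are symmetric, $\mu_1=\dots=\mu_m$ and $f_1=\dots=f_m$, then we can take $F_1=\dots=F_m$.
\end{theorem}

We write $h(a,b)$ for the value of $h$ when a specified coordinate equals $a$ and the others are given by $b$. Call $h$ \emph{reduced} if for every $j\in[m]$ and all distinct $a,a'\in\Delta_j$ there is $b$ with $h(a,b)\ne h(a',b)$. The heart of the proof is the following special case.

\begin{lemma}\label{lem:core}
Fix $g$, $\mu$ and $D\in\mathbb N$. There is a constant $K$ such that the following holds for all $0<\eta\le1/2$. Suppose that $h$ is reduced, that $|\Delta_j|\le D$ and $\Pr[f_j=a]\ge\eta$ for all $j\in[m]$ and $a\in\Delta_j$, and that the error is at most $\eta^K$. Then there is an exact solution with $\dist(f_j,F_j)\le\eta$ for all $j\in[m]$. The last sentence of Theorem~\ref{thm:general} holds here as well.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
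Let $N=\sum_{j=1}^m|\Delta_j|$, and let $K\ge1$ be given by Lemma~\ref{lem:core} for $D=N$. Define $\eps$ by $\delta=\eps^{(K+1)^{N+1}}$. We can assume that $0<\eps\le1/(N+1)$, since for larger $\eps$ any solution consisting of constant functions will do.

Put $\eta_t=\eps^{(K+1)^t}$. There are $N$ numbers of the form $\Pr[f_j=a]$, so for some $0\le t\le N$ none of them lies in $[\eta_{t+1},\eta_t)$. Call $a$ \emph{popular} for $f_j$ if $\Pr[f_j=a]\ge\eta_t$. Each $f_j$ has a popular value. Obtain $f'_j$ by replacing all unpopular values of $f_j$ with a popular one. Then $\sum_j\dist(f_j,f'_j)\le N\eta_{t+1}$, and the new tuple has error at most $(N+1)\eta_{t+1}\le\eta_t^K$.

Restrict $h$ to popular values. In each coordinate, identify $a$ with $a'$ if $h(a,b)=h(a',b)$ for all tuples $b$ of popular values. The function $h$ descends to a reduced function on the equivalence classes. Lemma~\ref{lem:core}, with $\eta=\eta_t$, gives class-valued functions $\bar F_j$ which extend to an exact solution, and such that $f'_j(x)\in\bar F_j(x)$ with probability at least $1-\eta_t$.

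Let $F_j(x)=f'_j(x)$ if $f'_j(x)\in\bar F_j(x)$, and otherwise let $F_j(x)$ be a fixed member of $\bar F_j(x)$. Then $h(\vec F(Z))$ is determined by $y$, and $\dist(f_j,F_j)\le N\eta_{t+1}+\eta_t\le2\eps$. We conclude by \eqref{eq:f0}. In the symmetric case, all choices can be made in the same way for every $j$.
\end{proof}

The rest of the section proves Lemma~\ref{lem:core}. Let $\lambda=\min_{r\in\Sigma^m}\mu(r)$. The letter $C$ denotes constants that depend on $g,\mu,D$, but not on $K$ or $\eta$. Put
\[
 \kappa=\eta^{K/4},
\]
so that the error is at most $\kappa^4$. We will use finitely many inequalities of the form $C\eta^{-C}\kappa^{a}<\kappa^{b}$, with constants $a>b\ge0$. Since $\eta\le1/2$, all of them hold once $K$ is large enough.

\subsection{Permutations attached to rows}

We begin by setting aside a few rows.

\begin{lemma}\label{lem:J}
There is a set $J\subseteq[n]$ with $|J|\le C\log(1/\eta)$ such that
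\[
 \Pr\bigl[f_j(x^j)=a\bigm| x^j|_T=\xi\bigr]\ge\eta/2
\]
for all $j\in[m]$ and $a\in\Delta_j$, all $T\subseteq[n]\setminus J$ with $|T|\le2$, and all $\xi\in\Sigma^T$.
\end{lemma}
\begin{proof}
Take a maximal family of pairwise disjoint sets $T$ of size one or two for which the inequality fails for some $j,a,\xi$. Let $J$ be their union. It remains to bound the size of the family.

Fix $j$ and $a$, and let $\nu$ be the distribution of $x^j$ given $f_j(x^j)=a$. If the inequality fails for $T,j,a,\xi$, then the marginal $\nu_T$ satisfies $\nu_T(\xi)<\mu_j^T(\xi)/2$. Pinsker's inequality then gives $\KL(\nu_T\|\mu_j^T)\ge\lambda^4/2$. Since $\mu_j^n$ is a product measure, the sum of these divergences over disjoint sets $T$ is at most $\KL(\nu\|\mu_j^n)\le\log(1/\eta)$. Hence the family has at most $2mD\lambda^{-4}\log(1/\eta)$ members.
\end{proof}

Call $\sigma,\sigma'\in\Sigma$ \emph{$j$-adjacent} if there are $r,r'\in\Sigma^m$ with $g(r)=g(r')$, $r_j=\sigma$ and $r'_j=\sigma'$. Let $\sim_j$ be the equivalence relation that this generates. Its classes are the \emph{$j$-classes}. For $x\in\Sigma^n$, define
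\[
 e_j(x)=\Pr[Z\text{ is a violation}\mid x^j=x],
\]
so that $\E[e_j(x^j)]\le\kappa^4$.

\begin{lemma}\label{lem:perm}
For all $i\notin J$, $j\in[m]$ and $\sigma\sim_j\sigma'$ there is a permutation $\pi^i_j(\sigma,\sigma')$ of $\Delta_j$, such that the following hold.
\begin{enumerate}[(a)]
\item For every $x\in\Sigma^n$,
\[
 \one\bigl[f_j(x^{i\to\sigma'})\ne\pi^i_j(\sigma,\sigma')f_j(x^{i\to\sigma})\bigr]\le C\eta^{1-m}\sum_{\sigma''\sim_j\sigma}e_j(x^{i\to\sigma''}).
\]
\item $\pi^i_j(\sigma',\sigma'')\,\pi^i_j(\sigma,\sigma')=\pi^i_j(\sigma,\sigma'')$. Permutations with the same $j$ and different $i$ commute.
\item If $g(r)=g(r')$ then $h\bigl(\pi^i_1(r_1,r'_1)a_1,\dots,\pi^i_m(r_m,r'_m)a_m\bigr)=h(a_1,\dots,a_m)$ for all $a_1,\dots,a_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i\notin J$ and $r,r'$ with $g(r)=g(r')$. The matrices $Z^{i\to r}$ and $Z^{i\to r'}$ have the same $y$, and each is a violation with probability at most $\kappa^4/\lambda$. Put $\zeta=\eta/(2D)$. By Lemma~\ref{lem:J}, for each $j$ and $a\in\Delta_j$ we can choose $\pi_j(a)\in\Delta_j$ so that
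\begin{equation}\label{eq:likely}
 \Pr_{x\sim\mu_j^n}\bigl[f_j(x^{i\to r_j})=a\text{ and }f_j(x^{i\to r'_j})=\pi_j(a)\bigr]\ge\zeta.
\end{equation}
The columns are independent and $\zeta^m>2\kappa^4/\lambda$. Hence any $m$ such events, one for each column, occur together for some $Z$ for which neither matrix is a violation. Therefore
\begin{equation}\label{eq:auto}
 h(\pi_1(a_1),\dots,\pi_m(a_m))=h(a_1,\dots,a_m)\quad\text{for all }a_1,\dots,a_m.
\end{equation}
If $\pi_j(a)=\pi_j(a')$ then \eqref{eq:auto} gives $h(a,b)=h(a',b)$ for all $b$, and so $a=a'$. Thus each $\pi_j$ is a permutation.

Now fix $j$ and $x\in\Sigma^n$. Let $a=f_j(x^{i\to r_j})$ and $a'=f_j(x^{i\to r'_j})$, and suppose that $a'\ne\pi_j(a)$. Since $h$ is reduced and the maps $\pi_{j'}$ are onto, there is $b$ such that
\[
 h(a',\pi b)\ne h(\pi_j(a),\pi b)=h(a,b),
\]
where $\pi b=(\pi_{j'}(b_{j'}))_{j'\ne j}$. Set $x^j=x$ and draw the other columns at random. By \eqref{eq:likely}, with probability at least $\zeta^{m-1}$ one of $Z^{i\to r},Z^{i\to r'}$ is a violation. Consequently,
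\[
 e_j(x^{i\to r_j})+e_j(x^{i\to r'_j})\ge\lambda\zeta^{m-1}.
\]
This shows that $\pi_j$ satisfies (a) for the adjacent pair $r_j,r'_j$. For general $\sigma\sim_j\sigma'$, let $\pi^i_j(\sigma,\sigma')$ be the composition of such permutations along a shortest path from $\sigma$ to $\sigma'$. If the composed relation fails at $x$ then one of the steps fails at $x$, and (a) follows.

Say that a permutation $\pi$ \emph{fits} $(\sigma,\sigma')$ if $f_j(x^{i\to\sigma'})=\pi f_j(x^{i\to\sigma})$ except with probability at most $\kappa$. At most one permutation fits, because $f_j(x^{i\to\sigma})$ takes each value with probability at least $\eta/2>2\kappa$. A permutation satisfying (a) fails with probability at most $C\eta^{1-m}\kappa^4<\kappa/2$. Hence it fits, and a composition of two such permutations fits as well. This gives the first part of (b). It also shows that $\pi_j=\pi^i_j(r_j,r'_j)$, so (c) follows from \eqref{eq:auto}.

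Finally, let $i,i'\notin J$ be distinct, and let $\pi=\pi^i_j(\sigma,\sigma')$ and $\pi'=\pi^{i'}_j(\omega,\omega')$. Change the entries $(x_i,x_{i'})$ from $(\sigma,\omega)$ to $(\sigma',\omega')$ in both possible orders. Each of the four steps acts on $f_j$ by the corresponding permutation, except with probability $\kappa/\lambda$. By Lemma~\ref{lem:J}, the starting value equals any given $a$ with probability at least $\eta/2>4\kappa/\lambda$. Hence $\pi\pi'a=\pi'\pi a$ for all $a$.
\end{proof}

\subsection{Induction over the rows}

Renumber the rows so that $[n]\setminus J=[n']$. Choose a representative in each $j$-class. Put $\pi^i_j(\sigma)=\pi^i_j(\sigma^*,\sigma)$, where $\sigma^*$ represents the class of $\sigma$, and note that $\pi^i_j(\sigma^*)$ is the identity. Define
\[
 \Pi_j(x)=\prod_{i=1}^{n'}\pi^i_j(x_i),\qquad \tilde f_j(x)=\Pi_j(x)^{-1}f_j(x).
\]
By Lemma~\ref{lem:perm}(b), for $i\le n'$ and $\sigma\sim_j\sigma'$ we have
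\begin{equation}\label{eq:Pi}
 \Pi_j(x^{i\to\sigma'})=\pi^i_j(\sigma,\sigma')\,\Pi_j(x^{i\to\sigma}).
\end{equation}
In particular, the event in Lemma~\ref{lem:perm}(a) is the event $\tilde f_j(x^{i\to\sigma'})\ne\tilde f_j(x^{i\to\sigma})$.

For $0\le t\le n'$, a \emph{$t$-fiber} of column $j$ is a set of the form
\[
 c_1\times\dots\times c_t\times\{(x_{t+1},\dots,x_n)\},
\]
where $c_1,\dots,c_t$ are $j$-classes. The $t$-fibers partition $\Sigma^n$.

\begin{lemma}\label{lem:invariant}
For each $j\in[m]$, let $G_j\colon\Sigma^n\to\Delta_j$ be constant on the $t$-fibers of column $j$, and let $F_j(x)=\Pi_j(x)G_j(x)$. Then $h(\vec F(Z))$ is determined by $y_1,\dots,y_t$ and by rows $t+1,\dots,n$ of $Z$.
\end{lemma}
\begin{proof}
Change a row $i\le t$ from $r$ to $r'$, where $g(r)=g(r')$. Each column stays in its fiber. By \eqref{eq:Pi}, the value of $F_j$ is acted on by $\pi^i_j(r_j,r'_j)$. By Lemma~\ref{lem:perm}(c), the value of $h$ does not change.
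\end{proof}

For a fiber $s$ of column $j$, let
\[
 e(s)=\E[e_j(x^j)\mid x^j\in s],\qquad \dev(s)=\min_{a\in\Delta_j}\Pr[\tilde f_j(x^j)\ne a\mid x^j\in s].
\]
Call $s$ \emph{good} if $e(s)\le\kappa^2$. By Markov's inequality, for each $t$ and $j$, the $t$-fibers that are not good have total measure at most $\kappa^2$.

Let $G^t_j(x)$ be the most likely value of $\tilde f_j$ on the $t$-fiber of $x$, and let $F^t_j(x)=\Pi_j(x)G^t_j(x)$.

\begin{lemma}\label{lem:induction}
For all $0\le t\le n'$ and $j\in[m]$, every good $t$-fiber $s$ of column $j$ satisfies $\dev(s)\le\kappa$.
\end{lemma}
\begin{proof}
We use induction on $t$, for all columns simultaneously. A $0$-fiber is a single point, so let $t\ge1$.

\paragraph{A weaker bound}
Let $s$ be a good $t$-fiber of column $j$, whose $t$th factor is $c_t$. It is the disjoint union of the $(t-1)$-fibers $s_\sigma=\{x\in s:x_t=\sigma\}$, for $\sigma\in c_t$. The number $e(s)$ is an average of the numbers $e(s_\sigma)$, with weights at least $\lambda$. So some $s_\sigma$ is good, and $\dev(s_\sigma)\le\kappa$ by induction.

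Draw $x$ from $\mu_j^n$ conditioned on $s$. Then $x^{t\to\sigma}$ is distributed according to $\mu_j^n$ conditioned on $s_\sigma$. By Lemma~\ref{lem:perm}(a),
\[
 \Pr[\tilde f_j(x)\ne\tilde f_j(x^{t\to\sigma})]\le C\eta^{1-m}\sum_{\sigma''\in c_t}e(s_{\sigma''})\le C\eta^{1-m}\kappa^2/\lambda\le\kappa.
\]
Hence $\dev(s)\le2\kappa$. This holds for all good $t$-fibers of all columns, and therefore
\begin{equation}\label{eq:3kappa}
 \dist(f_j,F^t_j)\le2\kappa+\kappa^2\le3\kappa\quad\text{for all }j\in[m].
\end{equation}

\paragraph{Restoring the bound}
Fix $j$ and a good $t$-fiber $s$ of column $j$, and condition on $x^j\in s$. This does not affect the other columns. Consider the events
\[
 A=\{f_j(x^j)\ne F^t_j(x^j)\},\qquad B=\{f_0(y)\ne h(\vec F^t(Z))\}.
\]
We have $\Pr[A]=\dev(s)\le2\kappa$. By \eqref{eq:3kappa}, $\Pr[B]\le\kappa^2+2\kappa+3(m-1)\kappa\le3m\kappa$.

For any $x^j$ in $A$, some tuple $b$ satisfies $h(f_j(x^j),b)\ne h(F^t_j(x^j),b)$. For each $j'\ne j$, independently, we have $f_{j'}(x^{j'})=F^t_{j'}(x^{j'})=b_{j'}$ with probability at least $\eta-3\kappa\ge\eta/2$. When all of this happens, $h(\vec f(Z))\ne h(\vec F^t(Z))$, so either $B$ occurs or $Z$ is a violation. Thus
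\[
 \Pr[A\cap B]\ge(\eta/2)^{m-1}\dev(s)-\kappa^2.
\]

On the other hand, the rows are still independent after the conditioning. For $i\le t$ the pair $(Z_{ij},y_i)$ is connected, because $Z_{ij}$ ranges over a single $j$-class. The event $A$ is determined by $Z_{1j},\dots,Z_{tj}$. By Lemma~\ref{lem:invariant}, the event $B$ is determined by $y_1,\dots,y_t$ and the later rows. Lemma~\ref{lem:sse}(b) gives
\[
 \Pr[A\cap B]\le(2\kappa)^{1/2+\beta}(3m\kappa)^{1/2},
\]
where $\beta>0$ depends only on $g$ and $\mu$. Comparing the two estimates, we get $\dev(s)\le C\eta^{1-m}(\kappa^2+\kappa^{1+\beta})\le\kappa$.
\end{proof}

\subsection{The exceptional rows}

Let $F_j=F^{n'}_j$. By Lemma~\ref{lem:induction}, $\dist(f_j,F_j)\le3\kappa$, and so $f_0,F_1,\dots,F_m$ has error at most $4m\kappa$. It remains to obtain invariance under changes to the rows in $J$.

Write $x=(w,\xi)$, where $w\in\Sigma^{n'}$ and $\xi\in\Sigma^J$. A \emph{cell} of column $j$ is a product of $n'$ many $j$-classes, and $[w]$ is the cell containing $w$. We can write
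\[
 F_j(w,\xi)=\Pi_j(w)\,G_j([w],\xi).
\]
For a cell $c$, let $\Pi_j(c)=\{\Pi_j(w):w\in c\}$. Put $L=D!$. Below, $w$ is distributed according to $\mu_j^{n'}$.

\begin{lemma}\label{lem:cells}
Let $c$ be a cell of column $j$.
\begin{enumerate}[(a)]
\item Every $\pi\in\Pi_j(c)$ satisfies $\Pr[\Pi_j(w)=\pi\mid w\in c]\ge\lambda^L$.
\item The cells $c'$ with $\Pi_j(c')\supseteq\Pi_j(c)$ have total measure at least $\lambda^L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c=c_1\times\dots\times c_{n'}$, let $S_i=\{\pi^i_j(\sigma):\sigma\in c_i\}$, and let $P_i=S_1\cdots S_i$, where $P_0$ consists of the identity. Each $S_i$ contains the identity, so $P_{i-1}\subseteq P_i$. The set $T$ of indices at which this inclusion is strict has size at most $L$.

Given $w\in c$, the $i$th partial product of $\Pi_j(w)$ has support $P_i$. Let $p_i$ be the least probability of an element of $P_i$. We always have $p_i\ge\lambda p_{i-1}$. If $i\notin T$ then $P_{i-1}\pi=P_i$ for every $\pi\in S_i$, and so $p_i\ge p_{i-1}$. This proves (a).

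For (b), note that $\Pi_j(c)=P_{n'}=\prod_{i\in T}S_i$. Hence every cell $c'$ that agrees with $c$ on $T$ satisfies $\Pi_j(c')\supseteq\Pi_j(c)$. These cells have total measure at least $\lambda^L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $\theta=\kappa^{1/(2m)}$. Call $w_0\in\Sigma^{n'}$ \emph{rare} for column $j$ if for some $\xi,\xi'\in\Sigma^J$,
\[
 \Pr_w\bigl[F_j(w,\xi)=F_j(w_0,\xi)\text{ and }F_j(w,\xi')=F_j(w_0,\xi')\bigr]<\theta.
\]
The rare points have measure at most $|\Sigma|^{2|J|}D^2\theta\le C\eta^{-C}\theta$. Call a cell \emph{spoiled} if it contains a rare point. Whether $w_0$ is rare depends only on $[w_0]$ and $\Pi_j(w_0)$. By Lemma~\ref{lem:cells}(a), the spoiled cells therefore have total measure at most
\[
 \lambda^{-L}\cdot C\eta^{-C}\theta<\min(\lambda^L,\eta/2).
\]

By Lemma~\ref{lem:cells}(b), for each spoiled cell $c$ we can choose an unspoiled cell $c^*$ with $\Pi_j(c^*)\supseteq\Pi_j(c)$. For unspoiled $c$, let $c^*=c$. Define
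\[
 F'_j(w,\xi)=\Pi_j(w)\,G_j([w]^*,\xi).
\]
Then $\dist(f_j,F'_j)\le3\kappa+\eta/2\le\eta$. Moreover, for every $w$ there is a non-rare $w^*$ with $F'_j(w,\cdot)=F_j(w^*,\cdot)$: take $w^*\in[w]^*$ with $\Pi_j(w^*)=\Pi_j(w)$.

We claim that $h(\vec F'(Z))$ is determined by $y$. By Lemma~\ref{lem:invariant}, it is unaffected by changes to the first $n'$ rows that preserve $y$. Suppose that it is affected by such a change to the rows in $J$. Then there are $R,R'\in\Sigma^{J\times m}$ whose rows have the same $g$-values, and $W_0\in\Sigma^{n'\times m}$, such that $h(\vec F'(W_0,R))\ne h(\vec F'(W_0,R'))$.

Let $W\in\Sigma^{n'\times m}$ be random. Its columns are independent, and the points $w^*$ associated with the columns of $W_0$ are not rare. So with probability at least $\theta^m$,
\[
 \vec F(W,R)=\vec F'(W_0,R)\quad\text{and}\quad\vec F(W,R')=\vec F'(W_0,R').
\]
For each such $W$, one of $(W,R)$ and $(W,R')$ is a violation for $f_0,F_1,\dots,F_m$. The error of this tuple is therefore at least $\lambda^{|J|}\theta^m\ge\eta^{C}\sqrt\kappa>4m\kappa$, a contradiction. Hence $F'_1,\dots,F'_m$ extend to an exact solution.

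Finally, given $J$, each $\pi^i_j(\sigma,\sigma')$ is the unique permutation that fits, and so is determined by $f_j$ and $\mu_j$. The rest of the construction of $F'_j$ uses only $f_j$, $\mu_j$, $\sim_j$, and choices that can be made by a fixed rule. In the symmetric case these data do not depend on $j$, and so $F'_1=\dots=F'_m$.
\end{proof}

\section{Optimal bounds for Boolean functions}\label{sec:boolean}

In this section $Z$ is a uniformly random Boolean matrix, $g$ depends on all of its $m\ge2$ coordinates, and $f_0,\dots,f_m$ is a $\delta$-approximate multi-polymorphism of $g$, where $\delta>0$. Let
\[
 \gamma=\min_{b\in\{0,1\}}\Pr[g(\vec f(Z))=b].
\]
The upper bounds rest on three lemmas, which we prove in Sections~\ref{sec:linear}--\ref{sec:and}.

\begin{lemma}\label{lem:linear}
For every $c>0$ there is a constant $C$ such that if $\gamma\ge c$, then $f_0,\dots,f_m$ is $C\delta$-close to an exact multi-polymorphism.
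\end{lemma}

\begin{lemma}\label{lem:gap}
If $g$ is not AND-like, then there is a constant $c>0$ such that $\delta\le c\gamma$ implies $\gamma\ge c$.
\end{lemma}

\begin{lemma}\label{lem:and}
Let $g$ be AND-like, with exceptional input $a$. Let $\alpha_j=\Pr[f_j=a_j]>0$, and suppose that $\tau=\delta/\prod_{j=1}^m\alpha_j$ is at most $4^{-m}/32$. Then there is $S\subseteq[n]$ such that the functions $F_j$ defined by
\[
 F_j(x)=a_j\iff x_i=a_j\text{ for all }i\in S
\]
satisfy $\dist(f_j,F_j)\le12\cdot4^m\tau\alpha_j$ for all $j\in[m]$.
\end{lemma}

The functions in Lemma~\ref{lem:and} extend to an exact multi-polymorphism, since $g(\vec F(Z))=g(a)$ if and only if $y_i=g(a)$ for all $i\in S$.

We also need a simple estimate. Let $b_j$ be a most likely value of $f_j$, and let $\eps_j=\Pr[f_j\ne b_j]$. The vector $\vec f(Z)$ equals $b=(b_1,\dots,b_m)$ with probability at least $2^{-m}$. It differs from $b$ exactly on $B$ with probability at least $2^{-m}\prod_{j\in B}\eps_j$. Hence
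\begin{equation}\label{eq:block}
 \prod_{j\in B}\eps_j\le2^m\gamma\quad\text{for every sensitive block $B$ at $b$.}
\end{equation}

In the next two proofs, $c\le1$ is the constant of Lemma~\ref{lem:gap} if $g$ is not AND-like, and $c=4^{-m}/32$ otherwise. In the AND-like case $\prod_j\alpha_j\ge\gamma$, so Lemma~\ref{lem:and} applies whenever $\delta\le c\gamma$. We can assume that $\delta$ is smaller than any given constant, since dictators are always polymorphisms. The distance to $F_0$ is bounded using \eqref{eq:f0}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:multi}]
Suppose first that $\gamma<\delta/c$. Let $I$ consist of those $j$ with $\eps_j\le(2^m\delta/c)^{1/k_g}$. By \eqref{eq:block}, $I$ meets every minimal sensitive block at $b$, and hence every sensitive block at $b$. Take $F_j\equiv b_j$ for $j\in I$, and $F_j=f_j$ for $j\notin I$. Then $g(\vec F(Z))$ is constant, and we are done.

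Now suppose that $\delta\le c\gamma$. If $g$ is not AND-like, Lemmas~\ref{lem:gap} and~\ref{lem:linear} give distance $O(\delta)$. If $g$ is AND-like then $k_g=m$. If some $\alpha_j$ is at most $\delta^{1/m}$, replace $f_j$ with the constant $1-a_j$, which makes $g(\vec F(Z))$ constant. Otherwise apply Lemma~\ref{lem:and}, and note that $\tau\alpha_j=\delta/\prod_{j'\ne j}\alpha_{j'}\le\delta^{1/m}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:single}]
Here $f_0=\dots=f_m=f$, and we take $b_1=\dots=b_m$. There are three cases.

\emph{Case 1: $\gamma<\delta/c$.} Let $F_1\equiv b_1$ and $F_0\equiv g(b)$. If $g$ is unbalanced, apply \eqref{eq:block} to a smallest sensitive block at $b$. This gives $\eps_1=O(\delta^{1/\ell_g})$. If $g$ is balanced then $y$ is uniform, and so $\eps_1\le\gamma+\delta=O(\delta)$. In that case the constants $F_0$ and $F_1$ are both $O(\delta)$-close to $f$ under the same measure, so they are equal.

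\emph{Case 2: $\delta\le c\gamma$ and $g$ is not AND-like.} By Lemmas~\ref{lem:gap} and~\ref{lem:linear}, we have $\gamma\ge c$, and there is an exact multi-polymorphism $F_0,\dots,F_m$ at distance $O(\delta)$. In particular, $F_0$ is not constant. By Theorem~\ref{thm:exact}, any two of the $F_j$ are equal or complementary. Since $F_1,\dots,F_m$ are all close to $f$, they are equal. If $g$ is balanced, the same applies to $F_0$.

\emph{Case 3: $\delta\le c\gamma$ and $g$ is AND-like.} Such a $g$ is unbalanced. Apply Lemma~\ref{lem:and}. If $a_1=\dots=a_m$ then $\ell_g=m$ and the $F_j$ coincide. Moreover, $\alpha_1^m\ge\gamma\ge\delta$, and so $\tau\alpha_1=\delta/\alpha_1^{m-1}\le\delta^{1/m}$.

Otherwise $a_j\ne a_{j'}$ for some $j,j'$, and then $\alpha_j+\alpha_{j'}=1$. Since $12\cdot4^m\tau\le3/8$, the lemma gives $|\alpha_t-2^{-|S|}|\le3\alpha_t/8$ for every $t\in[m]$. Adding the inequalities for $j$ and $j'$ gives $|1-2^{1-|S|}|\le3/8$, which forces $|S|=1$. So all the $F_t$ are the same dictator, and $\alpha_t\ge1/3$ for all $t$. Hence $\tau\le3^m\delta$, and the distance is $O(\delta)$.
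\end{proof}

\subsection{Proof of Lemma~\ref{lem:linear}}\label{sec:linear}

We can assume that $\delta$ is small in terms of $c$ and $g$. Then $f_0(y)$ takes each value with probability at least $c/2$, so $\Var(f_0(y))\ge c/4$.

We first show that no $f_j$ is close to a constant. Let $v_i$ be the $i$th row of $Z$ with its $j$th entry deleted. Since $g$ depends on coordinate $j$, the pair $(y_i,v_i)$ is connected. Replacing $f_j$ with a constant $b$ turns $g(\vec f(Z))$ into a function of $v$. By Lemma~\ref{lem:sse}(a),
\[
 (1-\rho^2)\Var(f_0(y))\le\E\bigl[(f_0(y)-\E[f_0(y)\mid v])^2\bigr]\le\delta+\Pr[f_j\ne b].
\]
So each of $f_1,\dots,f_m$ takes each value with probability at least $2c'$, for a constant $c'>0$.

Let $F_0,\dots,F_m$ be given by Theorem~\ref{thm:alphabet}, and let $\eps=\max_{j\in[m]}\dist(f_j,F_j)$. Then $\eps\le C\delta^{1/C}\le c'$. By \eqref{eq:f0}, it suffices to show that $\eps=O(\delta)$, so suppose that $\eps>\delta$. Let $j$ attain the maximum, and consider the events
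\[
 A=\{f_j(x^j)\ne F_j(x^j)\},\qquad B=\{f_0(y)\ne F_0(y)\}.
\]
We have $\Pr[A]=\eps$ and $\Pr[B]\le(m+1)\eps$.

Choose an assignment to the other coordinates on which $g$ is sensitive to coordinate $j$. Independently of $A$, with probability at least $c'^{\,m-1}$, both $\vec f(Z)$ and $\vec F(Z)$ agree with this assignment. If $A$ also occurs, then either $B$ occurs or $Z$ is a violation. The pair $(Z_{ij},y_i)$ is connected, since $g$ is not a function of coordinate $j$ alone. Lemma~\ref{lem:sse}(b) now gives
\[
 c'^{\,m-1}\eps-\delta\le\Pr[A\cap B]\le\sqrt{m+1}\,\eps^{1+\beta}.
\]
For small $\delta$, the right-hand side is at most $c'^{\,m-1}\eps/2$. Hence $\eps=O(\delta)$. \qed

\subsection{Proof of Lemma~\ref{lem:gap}}

Let $U$ be the uniform distribution on $\{0,1\}^m$, and let $p=\E[g]$. Write $g_*\nu$ for the distribution of $g(r)$ when $r\sim\nu$. We claim that for some $\theta\in(0,1)$, all \emph{product} distributions $\nu$ on $\{0,1\}^m$ satisfy
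\begin{equation}\label{eq:sdpi}
 \KL(g_*\nu\,\|\,g_*U)\le(1-\theta)\KL(\nu\,\|\,U).
\end{equation}

The density of $\nu$ has the form $\prod_j(1+t_j(-1)^{r_j})$, where $t\in[-1,1]^m$. As $t\to0$,
\[
 \KL(\nu\|U)=\frac{\|t\|^2}{2}+O(\|t\|^3),\qquad
 \KL(g_*\nu\|g_*U)=\frac{\bigl(\sum_jt_j\hat g(\{j\})\bigr)^2}{2p(1-p)}+O(\|t\|^3).
\]
A Boolean function of degree one depends on a single coordinate, so $\sum_j\hat g(\{j\})^2<p(1-p)$. Hence \eqref{eq:sdpi} holds near $t=0$. By compactness, it remains to show that the data processing inequality is strict for each $t\ne0$.

Equality in data processing requires the density to be a function of $g(r)$. For $t\ne0$, the density would then take exactly two values and determine $g$. Since $g$ depends on all coordinates, all the $t_j$ would be non-zero. If $|t_j|<1$ for some $j$, start at the point of maximum density, flip coordinate $j$, and then flip another coordinate. This produces three distinct values of the density, which is impossible. So $|t_j|=1$ for all $j$. But then $\nu$ is a point mass and $g$ is AND-like. This proves \eqref{eq:sdpi}.

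Now suppose that $\delta\le c\gamma$, where $c\le2^{-m-1}\theta$. Let $b$ be the value that $g(\vec f(Z))$ takes with probability $\gamma$. For some $a\in g^{-1}(b)$, the event $R=\{\vec f(Z)=a\}$ has probability at least $2^{-m}\gamma$. Let $\nu$ be the distribution of $Z$ given $R$, and let $\nu_y$ be the resulting distribution of $y$.

The columns are independent under $\nu$. So given the first $i-1$ rows, row $i$ has a product distribution, which we call $\nu_i$. The chain rule, convexity and \eqref{eq:sdpi} give
\[
 \KL(\nu_y\|(g_*U)^n)\le\sum_i\E\KL(g_*\nu_i\|g_*U)\le(1-\theta)\sum_i\E\KL(\nu_i\|U)=(1-\theta)\log\frac1{\Pr[R]}\le(1-\theta)\log\frac{2^m}{\gamma}.
\]
The event $f_0(y)=b$ has probability at most $\gamma+\delta\le2\gamma$ under $(g_*U)^n$. Under $\nu_y$, it has probability at least $1-2^m\delta/\gamma\ge1-\theta/2$. By data processing,
\[
 \KL(\nu_y\|(g_*U)^n)\ge(1-\theta/2)\log\frac1{2\gamma}-\log2.
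\]
Together, these give $(\theta/2)\log(1/\gamma)\le(m+2)\log2$. So $\gamma$ is bounded below by a constant, and the lemma follows after decreasing $c$. \qed

\subsection{Proof of Lemma~\ref{lem:and}}\label{sec:and}

Whenever $a_j=0$, negate column $j$ and the output of $f_j$. If $g(a)=0$, negate the inputs and the output of $f_0$. This reduces the lemma to the case $g=\mathsf{AND}$ and $a=\one$. Put $\zeta=2^{-m}$, so that $\tau\le\zeta^2/32$.

Let $\nu$ be the distribution of $Z$ given $\vec f(Z)=\one$, and let $\nu'$ be its distribution given $f_0(y)=1$. The first event has probability $\prod_j\alpha_j$, and the symmetric difference of the two events has probability at most $\delta$. Hence $\nu$ and $\nu'$ are at total variation distance at most $\tau$.

\paragraph{Finding $S$}
For $I\subseteq[n]$, define
\[
 u(I)=\nu(y_i=0\text{ for some }i\in I),\qquad w(I)=\nu(\row_i(Z)=\mathbf 0\text{ for some }i\in I).
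\]
Under $\nu'$, given $y$, a row with $y_i=0$ is uniform on $\{0,1\}^m\setminus\{\one\}$. Therefore
\begin{equation}\label{eq:w}
 w(I)\ge\zeta(u(I)-\tau)-\tau\ge\zeta u(I)-2\tau.
\end{equation}
Under $\nu$ the columns are independent, and each of them has a zero in $I$ with probability at most $u(I)$. So $w(I)\le u(I)^m\le u(I)^2$. Combining this with \eqref{eq:w}, we find that for every $I$,
\begin{equation}\label{eq:dichotomy}
 u(I)\le4\tau/\zeta\quad\text{or}\quad u(I)\ge\zeta/2.
\end{equation}

Let $S=\{i:u(\{i\})\le4\tau/\zeta\}$. The function $u$ is subadditive, and $8\tau/\zeta<\zeta/2$. Adding the elements of $S$ one at a time and using \eqref{eq:dichotomy}, we get
\[
 u(S)\le4\tau/\zeta.
\]
For $i\notin S$, \eqref{eq:dichotomy} and \eqref{eq:w} give $w(\{i\})\ge\zeta^2/2-2\tau\ge\zeta^2/4$.

\paragraph{The coordinates outside $S$}
Fix $j$. Let $I$ be the set of rows that have a zero outside column $j$, and resample column $j$ on $I$. This leaves $y$ unchanged. Given the other columns, the value of $f_j$ changes with probability $2\sum_{T\cap I\ne\emptyset}\hat f_j(T)^2$. If $f_{j'}(x^{j'})=1$ for all $j'\ne j$, then such a change makes the old or the new matrix a violation. Hence
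\[
 \Bigl(\prod_{j'\ne j}\alpha_{j'}\Bigr)\sum_{T\subseteq[n]}\hat f_j(T)^2\,\nu(T\cap I\ne\emptyset)\le\delta.
\]
If $T$ contains some $i\notin S$, then $\nu(T\cap I\ne\emptyset)\ge w(\{i\})\ge\zeta^2/4$. Therefore
\begin{equation}\label{eq:junta}
 \E\bigl[\Var(f_j(x)\mid x|_S)\bigr]=\sum_{T\not\subseteq S}\hat f_j(T)^2\le4\tau\alpha_j/\zeta^2.
\end{equation}

\paragraph{Conclusion}
Let $q=\E[f_j(x)\mid x|_S=\one]$. By \eqref{eq:junta}, $2^{-|S|}q(1-q)\le4\tau\alpha_j/\zeta^2$. Also $2^{-|S|}q\ge\alpha_j(1-u(S))\ge\alpha_j/2$. It follows that $1-q\le8\tau/\zeta^2\le1/2$, and so $2^{-|S|}(1-q)\le8\tau\alpha_j/\zeta^2$. Finally,
\[
 \dist(f_j,F_j)\le\alpha_ju(S)+2^{-|S|}(1-q)\le12\tau\alpha_j/\zeta^2. \tag*{\qed}
\]

\section{Lower bounds}\label{sec:lower}

\subsection{Optimality of Theorems~\ref{thm:single} and~\ref{thm:multi}}

Let $V=\{2^{-s},1-2^{-s}:s\ge0\}$. By Theorem~\ref{thm:exact}, if $F_0,\dots,F_m$ is a multi-polymorphism and $F_0$ is non-constant, then $\E[F_j]\in V$ for all $j\in[m]$. In a skew polymorphism we always have $\E[F_1]\in V$, because $F_1$ is constant whenever $F_0$ is.

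Let $\eps=3\cdot2^{-t}$, where $t\ge4$, and let $n\ge t$. Each of $\eps$, $1-\eps$ and $1/2-\eps$ is at distance at least $\eps/3$ from $V$. We construct examples with error $O(\eps^{\ell_g})$ or $O(\eps^{k_g})$, as appropriate, whose distance from every exact solution is at least $\eps/4$. Consecutive values of $\eps$ differ by a factor of two, so this proves optimality for all $\delta\in(0,1)$.

\paragraph{Polymorphisms of balanced functions}
Obtain $f$ from a dictator by changing its value from $1$ to $0$ on a set of measure $\eps$. The error is at most $(m+1)\eps$, and $\E[f]=1/2-\eps$.

\paragraph{Polymorphisms of unbalanced functions}
Let $b$ attain the maximum in the definition of $\ell_g$, and let $f^*$ satisfy $\Pr[f^*\ne b]=\eps$. As in~\cite{CFMMS}, we use the fact that $y$ and the columns have different typical weights. Let $f(x)=f^*(x)$ if $\bigl|\frac1n\sum_ix_i-\frac12\bigr|<\frac12\bigl|p-\frac12\bigr|$, and let $f(x)=g(b,\dots,b)$ otherwise.

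As $n\to\infty$, with probability $1-o(1)$ all columns fall under the first case and $y$ falls under the second. A violation then requires $f^*\ne b$ on at least $\ell_g$ columns. So the error is at most $2^m\eps^{\ell_g}+o(1)$, while $\E[f]$ is within $o(1)$ of $\eps$ or $1-\eps$.

\paragraph{Multi-polymorphisms}
Let $B$ be a minimal sensitive block of size $k_g$ at an input $a$. Take $f_0\equiv g(a)$ and $f_j\equiv a_j$ for $j\notin B$. For $j\in B$, take any $f_j$ with $\Pr[f_j\ne a_j]=\eps$. Since $B$ is minimal, the error is exactly $\eps^{k_g}$.

Suppose that an exact multi-polymorphism $F_0,\dots,F_m$ is $\eps/4$-close to this tuple. Then $\E[F_j]\notin V$ for $j\in B$, so $F_0$ is constant. However, $F_j$ attains both values for $j\in B$, and attains $a_j$ for $j\notin B$. So $g(\vec F(Z))$ is not constant, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:triangle}}

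We use the lower bound for the triangle removal lemma~\cite{RS,Alon}. It states that for some $c>0$, all sufficiently small $\eps>0$ and all sufficiently large $N$, there is an $N$-vertex graph $H$ with at most $\eps^{c\log(1/\eps)}N^3$ triangles which cannot be made triangle-free by deleting fewer than $\eps N^2$ edges. We take $N=2^n$ and vertex set $\{0,1\}^n$.

Let $Q=\{0,1\}^3\setminus\{111\}$ and $\Sigma=\{0,1\}^3\times Q\times[10]$, so that $|\Sigma|=560$. For $\sigma=(u,q,z)\in\Sigma$ and $j\in[3]$, let $P_j(\sigma)\in\{0,1\}^3$ consist of the two bits of $u$ other than $u_j$, followed by $q_j$. Fix an injection $\iota\colon\{0,1\}^9\to\Sigma$, and define
\[
 g(\sigma_1,\sigma_2,\sigma_3)=\iota\bigl(P_1(\sigma_1),P_2(\sigma_2),P_3(\sigma_3)\bigr).
\]
Let $\Gamma$ be the image of $g$. Since $|\Gamma|\le512$, the set $\Gamma^n$ has uniform measure $o(1)$ as $n\to\infty$.

The $u$-components of $x\in\Sigma^n$ spell out three vertices $v_1,v_2,v_3$. Let $H_j(x)\in\{0,1\}$ indicate whether the two vertices other than $v_j$ are adjacent. The three vertices form a triangle with probability $\theta\le6\eps^{c\log(1/\eps)}$. For $x\notin\Gamma^n$, define
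\[
 f(x)=\bigl(000,\,(H_1(x),H_2(x),H_3(x)),\,1\bigr)
\]
if the vertices do not form a triangle, and define $f(x)$ arbitrarily otherwise. The vector $y$ always lies in $\Gamma^n$, and it determines $H_1(x^1)$, $H_2(x^2)$ and $H_3(x^3)$. So we can define $f$ on $\Gamma^n$ by
\[
 f(y)=\iota\bigl(00H_1(x^1),\,00H_2(x^2),\,00H_3(x^3)\bigr).
\]
Then $f$ is a $(3\theta+o(1))$-approximate polymorphism of $g$.

Let $(F_0,F_1)$ be a skew polymorphism with $\dist(f,F_1)=\eps'$, and let $E_j(x)$ be the bit $q_j$ of $F_1(x)$. Since $\iota$ is injective, $E_j(x^j)$ is determined by $y$. Hence $E_j$ does not depend on $v_j$. Moreover, $E_1,E_2,E_3$ never equal $1$ simultaneously.

We have $E_j(x)=H_j(x)$ for all three $j$, except with probability $\eps''\le\eps'+\theta+o(1)$. Fix the $q$- and $z$-components of $x$ so that this probability remains at most $\eps''$. Each $E_j$ is now a function of an ordered pair of vertices. Delete each edge of $H$ on which some $E_j$ vanishes, in either order. This deletes at most $3\eps''N^2$ edges and leaves no triangle. So $3\eps''\ge\eps$, which gives $\eps'\ge\eps/4$ for small $\eps$ and large $n$. The theorem follows by rescaling $\eps$ and decreasing $c$. \qed

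\section{Open questions}\label{sec:open}

\begin{open}
Does Theorem~\ref{thm:general} hold for full-support distributions on $\Sigma^m$ that are not product distributions?
\end{open}

Our proof uses the independence of the columns throughout. A positive answer would settle the conjecture of Alekseev and Filmus for all graphs of functions.

\begin{open}
For an arbitrary $g\colon\Sigma^m\to\Sigma$, is every approximate polymorphism close to a skew polymorphism, with some dependence between $\eps$ and $\delta$?
\end{open}

By the proof of Theorem~\ref{thm:triangle}, a positive answer would imply the triangle removal lemma.

\begin{open}
What is the optimal exponent in Theorem~\ref{thm:alphabet} when $|\Sigma|>2$? Is there a polynomial bound for every Boolean predicate?
\end{open}

\end{document}
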